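\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\piv}{piv}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Spanners of Almost Optimal Stretch\\ in the Sliding-Window Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanner of stretch $s$ is a subgraph in which no distance grows by more than a factor~$s$.
We study spanners in the sliding-window model, where the edges of an $n$-vertex graph arrive in a stream
and only the $W$ newest ones count. If edges never expire, $O(n^{1+1/k})$ storage suffices for stretch $2k-1$.
For sliding windows, Crouch, McGregor and Stubbs (ESA 2013) obtained this stretch with
$O(\sqrt{Wn^{1+1/k}})$ storage, a bound that exceeds $n^{3/2}$ on dense graphs for every~$k$,
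and they asked whether the storage can be reduced.

We determine the trade-off between storage and stretch up to a lower-order factor.
For every fixed $k$ and every $W\leq n^{O(1)}$, we give a randomized algorithm that uses
$O(n^{1+1/k})$ storage and has stretch $k\cdot 2^{O(\log^{3/4}k)}=k^{1+o(1)}$.
With this much storage, stretch at least $k$ is unavoidable even if no edge expires.
\end{abstract}

%---------------------------------------------------------------------------
\section{Introduction}
%---------------------------------------------------------------------------
Spanners~\cite{PS89} are the standard way to compress the distances of a large graph.
An \emph{$s$-spanner} of an undirected, unweighted graph is a subgraph in which the endpoints of every edge
of the graph are joined by a path of at most $s$ edges. The number $s$ is the \emph{stretch}.
Every graph on $n$ vertices has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges~\cite{ADDJS93}.

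We consider graphs that are given as a stream $e_1,e_2,\ldots$ of edges on a known set $V$ of $n$ vertices.
In the \emph{sliding-window model}~\cite{DGIM02} the current graph consists of the $W$ newest edges,
and an algorithm must be able to report a spanner of this graph at any moment.
What makes this hard is that a discarded edge has to be replaced by a path of edges that expire no earlier.
Those edges may be discarded in their turn, and each such substitution threatens to multiply the stretch.

\paragraph*{Previous work}
In the insertion-only model, the greedy construction of Alth\"ofer \emph{et al.}~\cite{ADDJS93} already gives
stretch $2k-1$ with $O(n^{1+1/k})$ storage. Faster algorithms, related to the clustering of Baswana and
Sen~\cite{BS07}, were given by Feigenbaum \emph{et al.}~\cite{FKMSZ08}, Baswana~\cite{B08} and Elkin~\cite{E11}.
All of them discard an edge because of \emph{older} edges, so they fail when edges expire.
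In streams with explicit deletions, the known one-pass algorithms with $n^{2-\Omega(1)}$ storage have
stretch polynomial in~$n$; see Filtser, Kapralov and Nouri~\cite{FKN21}.

Graph problems in sliding windows were introduced by Crouch, McGregor and Stubbs~\cite{CMS13}.
They handled connectivity, sparsifiers, spanning trees and approximate matchings in near-linear storage.
For $(2k-1)$-spanners they needed $O(\sqrt{Wn^{1+1/k}})$ storage, and they left its reduction as an open problem.
We know of no published improvement. One can get $O(n^{1+1/k})$ storage from standard tools, as follows.
The greedy algorithm, run from the newest edge to the oldest, yields a spanner for every suffix of its input.
It can therefore be used in a merge-and-reduce tree~\cite{BS80,BDM+20} of fan-out $n^{\Theta(1/k)}$.
On dense graphs this tree has depth $\Theta(k)$, and the resulting stretch bound is $k^{O(k)}$.
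Table~\ref{ta:results} lists these bounds.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc}
model & stretch & storage & ref.\\ \hline
insertion-only & $2k-1$ & $n^{1+1/k}$ & \cite{ADDJS93}\\ \hline
sliding window & $2k-1$ & $\sqrt{Wn^{1+1/k}}$ & \cite{CMS13}\\
 & $k^{O(k)}$ & $n^{1+1/k}$ & merge-and-reduce\\
 & $k^{1+o(1)}$ & $n^{1+1/k}$ & here
\end{tabular}
\caption{One-pass spanner algorithms, for fixed $k$ and $W\leq n^{O(1)}$. Constant factors in the storage are omitted.}
\label{ta:results}
\end{table}

\paragraph*{Our contribution}
We give a sliding-window algorithm with $O(n^{1+1/k})$ storage and stretch $k\cdot2^{O(\log^{3/4}k)}$.
Here $k\geq2$ is any constant, and $W$ is polynomial in $n$, which is automatic if the window contains no repeated edge.
The stretch bound always holds. The storage bound holds with high probability, for any stream
that does not depend on the random choices of the algorithm.
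The usual girth argument, recalled in Section~\ref{se:lower}, shows that the stretch must be at least~$k$.
Thus the best possible stretch is $k^{1+o(1)}$, with or without expirations.
We do not decide whether the exact value $2k-1$ can be reached.

Our starting point is the sketch of de Berg, Monemizadeh and Zhong~\cite{BMZ21} for $k$-center clustering with outliers.
For every distance scale they keep the newest representatives of a few mini-balls, and they give up
old points at that scale once newer points show that the scale is overloaded.
The center of a mini-ball may have expired: it serves only to decide which live points can stand in for one another.
We carry this over to graphs. A pair of vertices plays the part of a mini-ball, and its representative at
each scale is the newest walk of that length between the two vertices.
Whether a pair is worth keeping is decided with the help of edges that expire too early to be used in the walk.
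This last point is what keeps the stretch from compounding.

Several other ingredients are borrowed. Random levels, pivots and bunches come from Thorup and Zwick~\cite{TZ05},
and larger bunches for rarer vertices appear in~\cite{TZ06,BP20,NS22}.
Alternating between additive cluster growth and a passage to rarer centers is used in~\cite{BP20,BDGMN21,NS22};
Biswas \emph{et al.}~\cite{BDGMN21} obtain stretch $k^{1+o(1)}$ in this way for parallel algorithms, which can revisit their input.
Running an insertion-only algorithm from several starting times is the basis of smooth histograms~\cite{BO07}.

%---------------------------------------------------------------------------
\section{The algorithm}
%---------------------------------------------------------------------------
Storage is counted in words, where a word holds a vertex or an arrival time. Every stored edge carries its arrival time.
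We treat $k$ and the exponent in $W\leq n^{O(1)}$ as constants in bounds on storage and time, but not in bounds on the stretch.
\emph{With high probability} means with probability at least $1-n^{-\gamma}$, for any desired constant~$\gamma$. Let
\[
L:=2k+1,\quad K:=\lceil n^{1/L}\rceil,\quad
\omega:=\max\bigl(2,\lceil(\log_2L)^{1/4}\rceil\bigr),\quad \Lambda:=2^{14\omega^3}L,
\]
and let $T$ be the smallest positive integer with $K^T\geq W$. Then $T=O(1)$.
Our stretch will be $\Lambda=k\cdot2^{O(\log^{3/4}k)}$.

For $0\leq t\leq T$ we cut the stream into \emph{blocks of height $t$}, each made of $K^t$ consecutive edges.
A block of height $t\geq1$ has $K$ children, and its sketch will be computed from theirs.
For every vertex $x$ we draw independent non-negative integers $X_0(x),\ldots,X_T(x)$ with $\Pr[X_t(x)\geq a]=K^{-a}$.
The \emph{level} of $x$ at height $t$ is
\[
h_t(x):=\min\bigl(L,\;1+X_0(x)+\cdots+X_t(x)\bigr).
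\]
The fresh variable $X_t$ is there because the sketches of the children already depend on $h_0,\ldots,h_{t-1}$.

Here is the plan. There are about $nK^{1-a}$ vertices of level $a$, so each of them can afford walks to about $K^a$ others.
If such a vertex $x$ is near more vertices of level $a'$ than it can afford, then it is also near a vertex $p$ of level $a+a'$.
It may then drop its walks to the former, and let the affected paths make a detour through~$p$.
If each detour were as long as the walk it repairs, lengths would multiply.
We therefore measure nearness in a graph that includes an insertion-only spanner of the child in question,
which has not suffered from repeated compression.
The difficulty is that the route to $p$ may now use edges that are too old.
However, the highest level near $x$ changes only $O(1)$ times as we go through the $K$ children.
For all other children there is an equally good route in newer children, and for the few exceptions $x$ drops nothing.

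%---------------------------------------------------------------------------
\subsection{A sketch for a block}
%---------------------------------------------------------------------------
The sketch of a block $B$ is a pair $[H(B),P(B)]$. Here $H(B)$ is a set of edges of $B$, and $P(B)$ is a set of ordered
pairs of vertices, which we call \emph{kept}. We call $x$ the \emph{tail} and $y$ the \emph{head} of a pair $(x,y)$.
If $B$ is a single edge $uv$, then $H(B):=\{uv\}$ and $P(B):=\{(u,v),(v,v)\}$.

\paragraph*{Handling the edges of a block}
While the edges of a block $B$ of positive height arrive, Algorithm~\ref{alg:forward} builds a subgraph $F(B)$.
It is a variant of the one-pass algorithms in~\cite{FKMSZ08,B08,E11}.
Initially $F(B)$ and all lists $N_i(x)$ are empty, $c_1(x)=x$, and $c_i(x)$ is undefined for $i>1$.

\begin{algorithm}[ht]
\caption{\textsc{Forward}$(B,uv)$}\label{alg:forward}
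For $i=1,\ldots,L$, as long as $c_i(u)$ and $c_i(v)$ are both defined, do the following for $(x,y)=(u,v)$ and for $(x,y)=(v,u)$.
If $c_{i+1}(x)$ is undefined and $c_i(y)\notin N_i(x)$, then:
\begin{enumerate}
\item Add $uv$ to $F(B)$, and add $c_i(y)$ to $N_i(x)$.
\item If $h_0(c_i(y))>i$, set $c_{i+1}(x):=c_i(y)$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{le:forward}
For every edge $uv$ of $B$ and every integer $A\geq1$, the distance between $u$ and $v$ in $F(B)$ is at most $2A$,
or some vertex $z$ with $h_0(z)\geq A$ is within distance $A$ of $u$ in $F(B)$.
With high probability, Algorithm~\ref{alg:forward} uses $O(nK\log n)$ storage on~$B$.
\end{lemma}
\begin{proof}
By induction on $i$, if $c_i(x)$ is defined then $h_0(c_i(x))\geq i$ and $c_i(x)$ is within distance $i-1$ of $x$.
Let $i$ be the last iteration executed for $uv$. If $A\leq i$, take $z:=c_A(u)$.
Now let $A>i$. After iteration $i$, some endpoint $x$ of the edge still has $c_{i+1}(x)$ undefined. Let $y$ be the other endpoint.
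Then $c_i(y)\in N_i(x)$, so $F(B)$ has an edge $xy'$ with $c_i(y')=c_i(y)$.
Hence $x$ and $y$ are at distance at most $2i-1\leq 2A$.

For the storage, fix $x$ and $i<L$, and condition on $\min(h_0(z),i)$ for all~$z$.
This determines the sequence of centers $c_i(y)$ that $x$ meets in iteration $i$.
Each distinct center has $h_0>i$ independently with probability $1/K$, and $N_i(x)$ stops growing at the first one that does.
So $|N_i(x)|=O(K\log n)$ with high probability.
The list $N_L(x)$ only contains vertices with $h_0=L$, and with high probability there are $O(K)$ of these.
\end{proof}

\paragraph*{Handling the end of a block}
Let $B$ have height $t\geq1$ and children $C_1,\ldots,C_K$, from oldest to newest.
Write $h:=h_t$ and $H:=H(C_1)\cup\cdots\cup H(C_K)$.
For $1\leq m\leq K+1$, let $d_m$ be the distance in $H(C_m)\cup\cdots\cup H(C_K)$; for $m=K+1$ this graph has no edges.
For $D\geq 0$ define
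\[
\tp_m(x,D):=\max\{h(z): d_m(x,z)\leq D\}.
\]
We fix a vertex $\piv_m(x,D)$ that attains this maximum, the \emph{pivot}.
Going from $m=K+1$ down to $m=1$, we choose $\piv_m(x,D):=\piv_{m+1}(x,D)$ whenever $\tp_m(x,D)=\tp_{m+1}(x,D)$.
Thus a pivot of $x$ is $x$ itself or has a higher level than~$x$. Non-integral radii $D$ are rounded down.

A vertex $x$ is \emph{$m$-stable} if, for every integer $0\leq D\leq\Lambda$, we have $\piv_m(x,D)=\piv_{m+1}(x,D)$
and this pivot is $x$ or is itself $m$-stable. This is a definition by downward induction on the level.
Algorithm~\ref{alg:merge} computes the sketch of~$B$.

\begin{algorithm}[ht]
\caption{\textsc{Merge}$(B)$}\label{alg:merge}
\begin{enumerate}
\item\label{st:bunch} Put $(x,y)$ into $P(B)$ if there are $1\leq m\leq K$ and $0\leq D\leq\Lambda$ with
      $d_m(x,y)\leq D$ and $\tp_m(x,D)<h(x)+h(y)$.
\item\label{st:unstable} For every $1\leq m\leq K$, put into $P(B)$ all pairs of $P(C_m)$ whose tail is not $m$-stable.
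\item\label{st:walks} For every $(x,y)\in P(B)$ and every $1\leq\ell\leq\Lambda$, consider the walks from $x$ to $y$ in $H$
      with at most $\ell$ edges. If $x\neq y$ and there are any, select one whose oldest edge is as new as possible.
\item Let $H(B)$ be the union of $F(B)$ and the selected walks.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{le:size}
With high probability, the sketch of $B$ uses $O(nK\log n)$ storage.
\end{lemma}
\begin{proof}
We have $\Pr[h_T(x)\geq a]\leq\binom{a-1+T}{T}K^{1-a}$. Since $nK^{1-L}=\Omega(K)$, a Chernoff bound shows that with high probability
\begin{equation}\label{eq:levels}
|\{x:h_T(x)\geq a\}|=O(nK^{1-a})\qquad\text{for all }1\leq a\leq L.
\end{equation}
We prove by induction on the height that every $x$ is the tail of $O(K^{h(x)}\log n)$ kept pairs.
Together with~\eqref{eq:levels} this gives $|P(B)|=O(nK\log n)$.
Each kept pair contributes at most $\Lambda^2$ edges, so the lemma then follows from Lemma~\ref{le:forward}.

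Consider Step~\ref{st:bunch}. Condition on $h_0,\ldots,h_{t-1}$, which determines all distances~$d_m$.
Fix $x,m,D$ and levels $a,a'$ with $a+a'\leq L$, and condition also on the set of vertices with $h\geq a'$.
Because $X_t$ is geometric, each of them has $h\geq a+a'$ with probability at least $K^{-a}$, independently of the others.
So with high probability the following holds: if $\tp_m(x,D)<a+a'$, then the ball $\{y:d_m(x,y)\leq D\}$ contains
$O(K^a\log n)$ vertices of level at least~$a'$.
We take a union bound over all these parameters and over the polynomially many blocks inside~$B$.

Now put $a:=h(x)$, and fix $D$ and the level $a'$ of the head.
If $a+a'\leq L$, the balls for different $m$ are nested, so the largest ball with $\tp_m(x,D)<a+a'$ contains all the heads.
If $a+a'>L$, there are only $O(K^a)$ vertices of level $a'$, by~\eqref{eq:levels}.
Hence Step~\ref{st:bunch} keeps $O(K^{h(x)}\log n)$ pairs with tail~$x$.

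Consider Step~\ref{st:unstable}, and let $\lambda:=L(\Lambda+1)$.
For fixed $x$ and $D$ the pivot changes fewer than $L$ times as $m$ decreases, since each change raises its level.
So some pivot of $x$ changes for at most $\lambda$ values of $m$, and $x$ has at most $\lambda$ pivots other than itself.
Let $U_a$ be the largest number of indices $m$ for which a vertex of level at least $a$ fails to be $m$-stable.
Then $U_L=0$ and $U_a\leq\lambda+\lambda U_{a+1}$, so $U_1\leq(\lambda+1)^L=O(1)$.
Thus $x$ inherits pairs from $O(1)$ children. As $h_{t-1}(x)\leq h(x)$ and $T=O(1)$, this completes the induction.
\end{proof}

%---------------------------------------------------------------------------
\subsection{The stretch of the sketch}\label{se:stretch}
%---------------------------------------------------------------------------
This subsection is deterministic. Fix an edge $e=uv$ of the stream, and let $B_0\subset B_1\subset\cdots$ be the blocks that contain it.
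\emph{Stage $t$} is the execution of \textsc{Merge}$(B_t)$.
Within a stage, let $m$ be the index with $C_m=B_{t-1}$.
We write $d$, $\tp$, $\piv$ and \emph{stable} for $d_m$, $\tp_m$, $\piv_m$ and $m$-stable.
Let $d^*$ be the distance in the graph formed by the edges of $H$ that are not older than~$e$.
Then $d\leq d^*\leq d_{m+1}$. Decisions are based on $d$, but it is $d^*$ that we must bound.
We need only the following properties of the algorithm.

\begin{lemma}\label{le:facts}
The following hold in every stage, for all $0\leq D\leq\Lambda$.
\begin{description}
\item[(F1)] If $d(x,y)\leq D$ and $\tp(x,D)<h(x)+h(y)$, then $(x,y)$ is kept.
\item[(F2)] Every pair in $P(B_{t-1})$ is kept or has a stable tail.
\item[(F3)] If $x$ is stable, then $p:=\piv(x,D)$ is stable and $d^*(x,p)\leq D$.
\item[(F4)] For every integer $A\geq1$, if $d(u,v)>2A$ then $\tp(u,A)\geq A$.
\item[(F5)] In the next stage, $h(x)$ and $\tp(x,D)$ are at least as large as in this one.
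      If $(x,y)$ is kept, then each of $d(x,y)$ and $d^*(x,y)$, if at most $\Lambda$, is no larger in the next stage.
\end{description}
\end{lemma}
\begin{proof}
(F1) and (F2) restate Steps~\ref{st:bunch} and~\ref{st:unstable}.
(F3) follows from the definition of stability and $d^*\leq d_{m+1}$.
(F4) is trivial in stage~1, and afterwards it follows from Lemma~\ref{le:forward} for $B_{t-1}$ and $h\geq h_0$.
The distances in (F5) are preserved by the walks of Step~\ref{st:walks}.
Levels never decrease, and $(x,\piv(x,D))$ is kept by~(F1), so $\tp(x,D)$ does not decrease either.
\end{proof}

We use three growth factors,
\[
g:=2^{\omega},\qquad G:=g^{\omega},\qquad \widehat G:=G^{\omega}.
\]
We follow the edge $e$ through the stages by means of a \emph{certificate}, which exists only in the analysis.
It consists of two sequences of vertices, the \emph{arms}, and one more vertex $c$, the \emph{apex}.
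One arm starts at $u$ and the other at $v$. The last vertex of an arm is its \emph{tip}.
A vertex may occur several times, and its occurrences are treated separately.
The \emph{arm links} are the pairs $(x,y)$ such that $y$ directly follows $x$ on an arm.
The two \emph{apex links} are the pairs $(z,c)$ with $z$ a tip.
The \emph{length} of the certificate is the sum of $d^*(x,y)$ over all links. It is an upper bound on $d^*(u,v)$.

The certificate also has integers $J,I\geq0$, positive \emph{rates} $r_0,\ldots,r_J$, and a positive integer \emph{credit} $a(z)$
for every vertex $z$ on an arm. We abbreviate
\[
b:=g^J,\qquad \rho:=r_Jb,\qquad D_q(z):=r_q\,(a(z)+g^q),
\]
and we require the following.
\begin{description}
\item[(Inv-1)] We have $r_{q+1}\geq4r_q$ for $q<J$, and $r_J\geq4\widehat G$.
      Every credit satisfies $a(z)\leq h(z)$. The tips have credit at least $b$, and all other arm vertices have credit less than~$b$.
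\item[(Inv-2)] Every arm link carries a non-empty interval of integers in $[0,J-1]$.
      Along each arm these intervals are disjoint and increasing. A link $(x,y)$ with interval $[i,j]$ satisfies
      \[
      a(x)\geq g^i,\qquad d(x,y)\leq D_j(x),\qquad \tp(x,D_q(x))\geq2g^{q+1}\quad\text{for } i\leq q<j .
      \]
\item[(Inv-3)] We have $I<2G$ and $h(c)\geq Ib$, and $\tp(u,12\rho i)\geq ib$ for all integers $0\leq i\leq I$.
      Each tip $z$ satisfies $d(z,c)\leq12\rho I+6\rho+r_J\,(a(z)\bmod b)$.
\item[(Inv-4)] Every link is kept or has a stable tail.
\end{description}
Informally, a link with interval $[i,i]$ is short enough that a detour costs $O(r_i)$ per level gained.
A link with a longer interval comes with a promise that it can be cut into such links when the need arises.

By (Inv-1) and (Inv-2), the $d$-lengths of the links of an arm add up to at most $\sum_{q<J}2r_qb\leq\rho$.
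By (Inv-3), an apex link has $d$-length at most $12\rho I+7\rho\leq 24G\rho-5\rho$. Therefore
\begin{equation}\label{eq:near}
\text{each tip is within $d$-distance $\rho$ of the start of its arm,}\quad\text{and}\quad d(u,v)\leq48G\rho-8\rho .
\end{equation}

At the start of stage~1 the arms are $(u)$ and $(v)$, both credits are~1, and $c=v$, $J=I=0$ and $r_0=4\widehat G$.
This certificate has length~1 and satisfies the invariants, the last one by~(F2).

\paragraph*{Handling a link that is not kept}
As long as the certificate has a link $(x,y)$ that is not kept in the current stage, we apply \textsc{Repair} to such a link;
see Algorithm~\ref{alg:repair}. Its tail $x$ is stable by (Inv-4). When all links are kept, we pass to the next stage.
A \emph{round} is a maximal period during which $J$ does not change. It may extend over several stages.

\begin{algorithm}[ht]
\caption{Updating the certificate (analysis only)}\label{alg:repair}
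\textsc{Repair}$(x,y)$ distinguishes three cases.
\begin{description}
\item[Split.] The link has interval $[i,j]$ with $i<j$. If $a(x)\geq g^{i+1}$, change the interval to $[i+1,j]$.
      Otherwise insert $p:=\piv(x,D_i(x))$ between $x$ and $y$, with $a(p):=2g^{i+1}$.
      Give $(x,p)$ the interval $[i,i]$ and $(p,y)$ the interval $[i+1,j]$.
\item[Replace.] The link has interval $[i,i]$. Replace $y$ by $p:=\piv(x,D_i(x))$, with $a(p):=a(y)+a(x)$, and leave all intervals as they are.
      If $\lfloor a(p)/b\rfloor>\lfloor a(y)/b\rfloor$, delete the part of the arm after $p$ and call \textsc{NewApex}$(p)$.
\item[Apex.] The link is an apex link. Call \textsc{NewApex}$(x)$.
\end{description}
\textsc{NewApex}$(x)$, for a stable tip $x$:
\begin{enumerate}
\item Set $\delta:=2\rho+\max(\rho,d(u,v))$. Let $I'$ be the largest integer such that $\tp(u,4\delta i)\geq ib$ for all integers $0\leq i\leq I'$.
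\item Replace the apex by $c:=\piv(x,4\delta I'+\delta)$.
\item If $I'<2G$, set $I:=I'$.
\item Otherwise start a new round. Let $J'$ be the largest integer with $2g^{J'}\leq I'b$.
      Set $r_q:=4^{q-J}\cdot8g^2\delta/b$ for $J\leq q\leq J'$.
      On each arm, lower the credit of the tip to $b$, append $c$ with credit $g^{J'}$, and give the new arm link the interval $[J,J'-1]$.
      Finally set $J:=J'$ and $I:=0$.
\end{enumerate}
\end{algorithm}

The next three lemmas form one induction over the sequence of repairs and changes of stage.
In each of them we assume that the invariants held before all repairs up to and including the current one.
The first lemma shows that the rates stay small. This is where the insertion-only spanner is used.

\begin{lemma}\label{le:rates}
A call of \textsc{NewApex} that does not start a new round has $\delta=3\rho$.
There are at most $\omega^2+1$ rounds, $J\leq\omega^3$, and all rates are at most $R:=2^{11\omega^3}$.
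The distances and radii in (Inv-2) and (Inv-3), and the value $4\delta(I'+1)$ in \textsc{NewApex}, are at most~$\Lambda$.
\end{lemma}
\begin{proof}
Say that a call is \emph{coarse} if $d(u,v)>\rho$. A call that is not coarse has $\delta=3\rho$.
In a coarse call $d(u,v)>4\widehat Gb$, so (F4) gives $\tp(u,ib)\geq ib$ for all $i\leq2\widehat G$.
Since $4\delta\geq b$, we get $I'\geq2\widehat G$. Hence a coarse call starts a new round, with $J'\geq J+\omega^2$.
Any call that starts a new round has $I'\geq 2G$, and so $J'\geq J+\omega$.
Moreover $g^{J'}\leq I'b\leq L\leq 2^{\omega^4}$, so $J'\leq\omega^3$.
Thus at most $\omega^2$ calls start a new round, and at most $\omega$ of them are coarse.

Inequality~\eqref{eq:near}, applied before the current repair, gives $\delta\leq48G\rho$.
So a new round multiplies the largest rate by at most $4^{J'-J}\cdot384g^2$, and by a further factor $G$ if the call is coarse.
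All rates are therefore at most
\[
4\widehat G\cdot4^{\omega^3}\cdot(384g^2)^{\omega^2}\cdot G^{\omega}\;\leq\;2^{6\omega^3+9\omega^2+2}\;\leq\;R .
\]
It follows that $D_q(z)\leq2RL$. The quantities in (Inv-3) are at most $24G\rho\leq24GRL$, and so is $4\delta(I'+1)$ when $I'<2G$.
When a new round starts, the choice of $J'$ gives $(I'+1)b\leq2g^{J'+1}$. With the new value $r_J=8g^2\delta/b$ we get
\begin{equation}\label{eq:long}
4\delta(I'+1)\leq r_J\,g^{J'-1}\leq RL .
\end{equation}
All these bounds are at most $\Lambda$.
\end{proof}

So all radii to which we apply (F1), (F3) and (F5) below are in the permitted range.

\begin{lemma}\label{le:invariants}
\textsc{Repair} preserves (Inv-1)--(Inv-4). Within a round $I$ never decreases,
and every repair of an apex link increases $I$ or starts a new round.
\end{lemma}
\begin{proof}
We repeatedly use that $\tp(x',D+D')\geq\tp(x,D)$ whenever $d(x,x')\leq D'$.
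For a link $(x,y)$ whose interval starts at $i$, we have $D_i(x)\leq2r_ia(x)$ by (Inv-2).
\begin{description}
\item[Split.]
If $a(x)\geq g^{i+1}$ there is nothing to check. Otherwise (Inv-2) gives $h(p)\geq2g^{i+1}=a(p)$.
Also $a(p)<b$, because $i+1\leq J-1$ and $g\geq4$.
By (F3), $p$ is stable and $d(x,p)\leq D_i(x)$. For $i<q\leq j$ we have
\[
D_q(x)+d(x,p)\leq r_q(2a(x)+g^q)\leq D_q(p),
\]
so $(p,y)$ inherits (Inv-2) from $(x,y)$. Both new links have stable tails.

\item[Replace.]
Since $(x,y)$ is not kept, (F1) gives $h(p)\geq h(x)+h(y)\geq a(p)$.
By (F3), $p$ is stable and $d(x,p)\leq D_i(x)$. So $(x,p)$ satisfies (Inv-2), and both links at $p$ have stable tails. Moreover,
\[
d(p,y)\leq2D_i(x)\leq4r_ia(x)\leq r_q\,(a(p)-a(y))\qquad\text{for all } i<q\leq J.
\]
Suppose that $\lfloor a(p)/b\rfloor=\lfloor a(y)/b\rfloor$.
If $y$ was not a tip, then $a(p)<b$ and $D_q(y)+d(p,y)\leq D_q(p)$ for $q>i$, so the link that leaves $p$ inherits (Inv-2).
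If $y$ was a tip, the last term in (Inv-3) grows by $r_J(a(p)-a(y))\geq d(p,y)$, so (Inv-3) is preserved.

Suppose instead that $\lfloor a(p)/b\rfloor>\lfloor a(y)/b\rfloor$. Then $a(p)\geq b$, and $p$ becomes a stable tip.
So (Inv-1) and (Inv-2) hold when \textsc{NewApex} is called, and (Inv-4) holds for the arm links.

\item[NewApex.]
The first part of~\eqref{eq:near} only needs (Inv-1) and (Inv-2).
It shows that $u$ and the two tips are pairwise within $d$-distance~$\delta$.
Hence the new apex has $h(c)\geq\tp(u,4\delta I')\geq I'b$.
For either tip $z$ we have $d(z,c)\leq4\delta I'+2\delta$, and the maximality of $I'$ gives
\[
\tp(z,4\delta I'+2\delta)\leq\tp(u,4\delta(I'+1))<(I'+1)b\leq h(c)+h(z).
\]
By (F1) both pairs $(z,c)$ are kept, whether or not the other tip is stable.

If $I'<2G$ then $\delta=3\rho$, and what we have just shown is (Inv-3) for~$I'$.
The old (Inv-3) gives $I'\geq I$.
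Suppose in addition that the call repairs an apex link $(x,c_{\mathrm{old}})$.
That link is not kept, so (F1) gives $\tp(x,12\rho I+7\rho)\geq h(x)+h(c_{\mathrm{old}})\geq(I+1)b$.
As $d(u,x)\leq3\rho$, we get $\tp(u,12\rho(I+1))\geq(I+1)b$, and so $I'>I$.

Finally, suppose that a new round starts. We keep writing $J$ and $b$ for the old values.
The rate $r_J$ only grows, and $b<g^{J'}\leq h(c)$, so (Inv-1) holds.
Each new arm link $(z,c)$ has $a(z)=g^J$, and $d(z,c)\leq D_{J'-1}(z)$ by~\eqref{eq:long}.
For $J\leq q<J'-1$, the integer $i:=2g^{q+1}/b$ is at most $I'$, and
$4\delta i+\delta\leq10\delta g^{q+1}/b\leq r_qg^q$.
Hence $\tp(z,D_q(z))\geq\tp(u,4\delta i)\geq2g^{q+1}$, which proves (Inv-2).
Both apex links are now $(c,c)$ and $I=0$. So (Inv-3) is trivial, and these links are kept by (F1) with $D=0$.\qedhere
\end{description}
\end{proof}

A repair changes the vertices of the certificate in just three ways: it inserts a pivot $p=\piv(x,D)$ next to a stable vertex $x$,
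it deletes vertices, or it repeats a vertex next to itself.
By (F3) and the triangle inequality, the first adds at most $2D$ to the length, and the other two add nothing.
We call $2D$ the \emph{cost} of the insertion.

\begin{lemma}\label{le:cost}
There are finitely many repairs, and their total cost over all stages is at most $\Lambda-1$.
\end{lemma}
\begin{proof}
Fix a round. During the round, intervals only shrink, split or disappear. Fix an arm and an index $i<J$.
At most one Split acts on an interval that starts at $i$, and it costs at most $4r_iL$.
The interval $[i,i]$ appears at most once, and while it exists the credit of the head of its link changes only when Replace acts on that link.
Such a step costs at most $4r_ia(x)$, not counting \textsc{NewApex}, and it raises this credit by $a(x)$.
Credits are at most $L$. So these steps cost at most $4r_iL$ together, and at most $L/b$ of them call \textsc{NewApex}.
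Since $\sum_{i<J}r_i\leq R/3$, the cost outside \textsc{NewApex} is at most $6RL$ for the two arms together.

By the above and Lemma~\ref{le:invariants}, at most $2JL/b+2G$ calls of \textsc{NewApex} do not end the round.
Each of them costs at most $48G\rho\leq48GRb$. The call that ends the round costs at most $2RL$, by~\eqref{eq:long}.
Using $J\leq\omega^3\leq G$ and $b\leq L$, the round costs at most
\[
8RL+48GRb\,(2JL/b+2G)\leq200G^2RL .
\]
We have also bounded the number of repairs in the round.
There are at most $\omega^2+1$ rounds, and $200(\omega^2+1)G^2<2^{3\omega^3}$ for $\omega\geq2$.
So the total cost is at most $2^{3\omega^3}RL-1=\Lambda-1$.
\end{proof}

We can now close the induction.

\begin{lemma}\label{le:stretch}
For every block $B$ and every edge $e=uv$ of $B$, the set $H(B)$ contains a walk from $u$ to $v$
with at most $\Lambda$ edges, none of which is older than~$e$.
\end{lemma}
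\begin{proof}
This is clear for $B=B_0$. By Lemmas~\ref{le:invariants} and~\ref{le:cost}, stage $t$ ends with a certificate that satisfies the invariants,
has length at most $\Lambda$, and has only kept links.
For every link $(x,y)$, Step~\ref{st:walks} of \textsc{Merge} stores a walk of at most $d^*(x,y)$ edges, none older than~$e$.
Joining these walks proves the claim for~$B_t$.
In the next stage, (Inv-1)--(Inv-3) still hold and the length has not increased, by~(F5). (Inv-4) holds by~(F2).
\end{proof}

%---------------------------------------------------------------------------
\subsection{A sketch for the window}
%---------------------------------------------------------------------------
We store the sketch of the last completed block of height $T$, and the sketches of all completed blocks of smaller height
whose parent is not yet complete. These are $O(K)$ blocks, and together they cover the window because $K^T\geq W$.

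When an edge arrives we create its block of height~0, and we pass it to \textsc{Forward} for each of the $T$ larger blocks that contain it.
We then call \textsc{Merge}, from the bottom up, on the blocks that it completes. Departures need no action.
To answer a query we report all edges of the stored sketches that lie in the window.
By Lemma~\ref{le:stretch}, every edge of the window is spanned by a walk of at most $\Lambda$ stored edges that are no older,
and which therefore lie in the window too.

%---------------------------------------------------------------------------
\subsection{Storage and time complexity}
%---------------------------------------------------------------------------
By Lemmas~\ref{le:forward} and~\ref{le:size}, the stored data take $O(nK^2\log n)$ words with high probability.
Since $K^2=O(n^{2/(2k+1)})$, this is $O(n^{1+1/k})$.

\textsc{Merge} fits in the same space. It finds the $O(nK)$ pivots, and the pairs of Step~\ref{st:bunch},
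by one breadth-first search for each $x$ and $m$. It decides stability in order of decreasing level.
For Step~\ref{st:walks} it runs, from each tail in turn, $\Lambda$ rounds of the Bellman--Ford recurrence that maximizes the smallest arrival time on a walk.
This takes $O(nK\cdot nK^2\log n)=O(n^{2+2/k})$ time. We have proved our main result.

\begin{theorem}\label{th:main}
Let $k\geq2$ be a fixed integer and let $W\leq n^{O(1)}$.
There is a randomized one-pass algorithm for streams of edges on $n$ vertices with the following properties.
\begin{itemize}
\item At any time, and for any $W'\leq W$ given at that time, it can report a spanner of the $W'$ newest edges
      with stretch $k\cdot2^{O(\log^{3/4}k)}$. This holds for all outcomes of its random choices.
\item For any fixed stream and any given time, with high probability it uses $O(n^{1+1/k})$ storage
      and handles the current arrival in $O(n^{2+2/k})$ time.
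\end{itemize}
\end{theorem}

Since $W'$ is chosen at query time, the theorem also covers windows that are defined by a duration, as long as they hold at most $W$ edges.
It also extends to edge weights in $[1,\sigma]$, where $2\leq\sigma\leq2^n$.
We run one copy for each weight class $[2^i,2^{i+1})$, which doubles the stretch and multiplies the storage by $O(\log\sigma)$.

%---------------------------------------------------------------------------
\section{A lower bound}\label{se:lower}
%---------------------------------------------------------------------------
The exponent of $k$ in Theorem~\ref{th:main} cannot be improved.
The argument is standard (see~\cite{TZ05,FKMSZ08}) and does not use expirations. We include it for completeness.

Fix an integer $s\geq2$ and let $W\geq\binom n2$. Following Erd\H{o}s~\cite{E59}, take a random graph with edge probability $n^{1/s-1}/4$.
For large $n$ it has $(1/8-o(1))n^{1+1/s}$ edges and at most $n^{1+1/s}/4^{s+1}$ cycles of length at most $s+1$, in expectation.
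Deleting one edge from each such cycle shows that there is a graph with $M=\Omega(n^{1+1/s})$ edges and no such cycle.
Each of its $2^M$ subgraphs is its own only $s$-spanner.

Stream a uniformly random one of these subgraphs. Suppose that, with probability at least $2/3$, an algorithm ends in a state of at most
$S$ bits from which it reports an $s$-spanner.
For some fixed choice of its random bits it then recovers at least $\frac23\cdot2^M$ different subgraphs from such states. Hence $S\geq M-2$.

\begin{theorem}
For fixed $s\geq 2$ and $W\geq\binom n2$, every sliding-window algorithm for $s$-spanners needs $\Omega(n^{1+1/s})$ bits.
In particular, an algorithm that stores $O(n^{1+1/k})$ words of $O(\log n)$ bits has stretch at least~$k$.
\end{theorem}

%---------------------------------------------------------------------------
\section{Concluding remarks}
%---------------------------------------------------------------------------
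With $O(n^{1+1/k})$ storage, the best stretch that can be maintained over a sliding window of polynomial length
lies between $k$ and $k\cdot2^{O(\log^{3/4}k)}$. Expirations thus cost at most a factor $k^{o(1)}$.
It remains open whether stretch $O(k)$, or even $2k-1$, is possible.
Our constants are large, so the theorem is of interest as an asymptotic statement in~$k$.

The constant hidden in the storage bound is $k^{O(k^2)}$, because pairs with unstable tails accumulate from one height to the next.
Making it polynomial would give stretch $\log^{1+o(1)}n$ with $n\log^{O(1)}n$ storage.
We also do not know whether the same trade-off can be achieved deterministically, with fast updates,
or when edges expire in arbitrary order as in the model of Blank \emph{et al.}~\cite{BCH+25}.

\end{document}
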